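# Closing the gaps: a short proof of the existence of Néel walls with prescribed winding number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ignat and Moser proved that the one-dimensional Néel wall energy has a minimiser of every winding number when the applied field satisfies $h>1$. We give a short, self-contained proof. It rests on one comparison: flattening a profile across a gap of length $L$ between two walls costs $O(L^{-3})$, while shortening the flattened gap gains at least a constant times $L^{-2}$. No Euler–Lagrange equation, regularity theory, pointwise decay estimate or concentration-compactness argument is needed. With one more lemma, the method also gives their existence theorems for $h\le 1$.

## 1. Introduction

Let $h\ge0$, $k=\min\{h,1\}$ and $\alpha=\arccos k\in[0,\pi/2]$. For $m=(m_1,m_2)\in H^1_{\rm loc}(\mathbb R;\mathbb S^1)$ put

$$
E_h(m)=\int_{\mathbb R}\Big(\tfrac12|m'|^2+\tfrac12(k-m_1)^2+(h-k)(k-m_1)\Big)dx+\frac1{4\pi}\iint_{\mathbb R^2}\frac{(m_1(x)-m_1(y))^2}{(x-y)^2}\,dx\,dy .
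$$

This is the energy of [3], with the stray field term $\frac12\|m_1-k\|_{\dot H^{1/2}}^2$ written as a double integral.

Write $m=(\cos\phi,\sin\phi)$ with $\phi$ continuous. If $E_h(m)<\infty$, then $m_1-k\in H^1(\mathbb R)$, so $\phi$ has limits $\phi(\pm\infty)\in2\pi\mathbb Z+\{-\alpha,\alpha\}$. Define

$$
\deg m=\frac{\phi(+\infty)-\phi(-\infty)}{2\pi},\qquad \mathcal E_h(d)=\inf\{E_h(m): E_h(m)<\infty,\ \deg m=d\}.
$$

**Theorem (Ignat–Moser).**

- **(a)** If $h>1$, then $\mathcal E_h(d)$ is attained for every $d\in\mathbb Z$.
- **(b)** For every integer $\ell\ge1$ there is $H_\ell\in(0,1)$ such that $\mathcal E_h(\ell-\alpha/\pi)$ is attained for all $h\in[H_\ell,1]$.
- **(c)** If $0\le h<1$, then $\mathcal E_h(1)=\mathcal E_h(\alpha/\pi)+\mathcal E_h(1-\alpha/\pi)$, and $\mathcal E_h(1)$ is not attained.

### Previous results

Single walls were constructed by rearrangement by Melcher [6] and Chermisi–Muratov [2]. The three main theorems of [3] are part (a), part (c), and part (b) for $\ell=2$, $h<1$. Part (b) for all $\ell$, including $h=1$, is the main existence theorem of [4].

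The existence proofs in [3] start from the Euler–Lagrange equation. They use regularity, $H^2$ estimates, pointwise bounds for the half-Laplacian and pointwise decay of minimisers. For $h<1$ they also use the fundamental solution of the linearised equation. These estimates give strict subadditivity of $\mathcal E_h$. Existence then follows from symmetrisation, concentration-compactness and induction on the degree.

The sequel [4] replaces the linearisation by more robust estimates, but it too proceeds through the equation, decay estimates and the exclusion of dichotomy. I know of no other proofs.

### What is new

The contribution of this paper is a proof of (a) and (b) that uses none of these tools and does not assume the existence of single walls. The key is a cut-off inequality, Lemma 2, which holds for *every* profile of finite energy. Its error terms are almost entirely absorbed by the anisotropy energy that the cut-off saves. We therefore do not need to know that a profile is small before cutting it.

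Part (a) is proved in Sections 2–4, and part (b) in Section 5. Part (c) already has a short proof in [3], which we include in Section 6 so that all three main theorems are covered. We do not reprove the other results of [3, 4], such as the decay rates.

The idea that walls of the same sign attract each other through the nonlocal term comes from [3], as does the use of $m_1$ as the only unknown. The nonlocal part of Lemma 2 is a variant of the IMS localisation formula for $\sqrt{-\Delta}$ (see Lieb–Yau [5]). The truncated weight in Section 5 is in the spirit of Agmon [1]. No result of these works is used.

## 2. A scalar problem

### Profiles

A *profile* is a function $f=k-\cos\theta$, with $\theta\in H^1_{\rm loc}(\mathbb R;[0,\pi])$, such that

$$
E(f):=\int\Big(\tfrac12\theta'^2+\tfrac12f^2+(h-k)f\Big)dx+\frac1{4\pi}\iint\frac{(f(x)-f(y))^2}{(x-y)^2}\,dx\,dy<\infty .
$$

We call $\theta$ the *angle* of $f$. We have $k-1\le f\le k+1$. In particular $f\ge0$ when $h\ge1$, so all terms of $E$ are nonnegative for every $h$.

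Every profile lies in $H^1(\mathbb R)$ and satisfies $\|f'\|_2^2\le2E(f)$ and $\theta(\pm\infty)=\alpha$. By Plancherel's theorem, the nonlocal term is at most $\frac12\|f\|_2\|f'\|_2$.

If $f$ is a profile, then so are $f^+=\max\{f,0\}$ and $f^-=\min\{f,0\}$. If $f,g$ are profiles with $fg\equiv0$, then $f+g$ is a profile. The local terms add, and expanding the square in the nonlocal term gives

$$
E(f+g)=E(f)+E(g)-\frac1\pi\iint\frac{f(x)g(y)}{(x-y)^2}\,dx\,dy. \tag{1}
$$

### From maps to profiles and back

A map $m$ of finite energy gives the profile $f=k-m_1$, with angle $\theta=\operatorname{dist}(\phi,2\pi\mathbb Z)$ and $E(f)=E_h(m)$.

Conversely, suppose that the angle of a profile $f$ takes the values $0$ and $\pi$ alternately at points $a_1<\dots<a_N$. Put $m=(\cos\theta,\sigma\sin\theta)$, where $\sigma:\mathbb R\to\{\pm1\}$ changes sign exactly at the $a_j$. Then $m\in H^1_{\rm loc}$, $\phi'=\sigma\theta'$ and $E_h(m)=E(f)$. For one of the two choices of $\sigma$,

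$$
2\pi\deg m=|\theta(a_1)-\alpha|+(N-1)\pi+|\theta(a_N)-\alpha|. \tag{2}
$$

### Marked profiles

Until the end of Section 5, let $h>0$, fix an integer $\ell\ge1$, and set $N=2\ell-1$. A *marked profile* is a profile together with *marks* $a_1<\dots<a_N$ such that

$$
\theta(a_j)=\pi\quad\text{for odd }j,\qquad \theta(a_j)=0\quad\text{for even }j.
$$

Its *width* is $a_N-a_1$.

By (2), a marked profile gives a map of degree $\ell-\alpha/\pi$ with the same energy. Conversely, since $\alpha<\pi/2$, a map of this degree has a lifting that runs from $\alpha$ to $2\pi\ell-\alpha$. The first points at which this lifting equals $\pi,2\pi,\dots,N\pi$ are marks. So $\mathcal E_h(\ell-\alpha/\pi)$ is attained as soon as $E$ has a minimiser among marked profiles.

With a bound on the width, a minimiser exists by the direct method.

**Lemma 1.** *For every real $n\ge\pi N$, the energy $E$ has a minimiser $f_n$ among marked profiles of width at most $n$. Moreover,*

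$$
E(f_n)\le B:=\pi\ell\,\big(7+4(h-k)\big).
$$

*Proof.* The lifting $\phi(x)=\min\{\max\{x,\alpha\},2\pi\ell-\alpha\}$ gives a profile with marks $a_j=j\pi$. It is supported in an interval of length at most $2\pi\ell$ and satisfies $|f|\le2$ and $|\theta'|\le1$. So its energy is at most $B$.

Take a minimising sequence, translated so that $a_1=0$. Along a subsequence the marks converge, the angles converge locally uniformly, and their derivatives converge weakly in $L^2$. The limit angle has the prescribed values at the limit marks, which are therefore distinct. By weak lower semicontinuity and Fatou's lemma, the limit is a minimiser. ∎

It remains to bound the width of $f_n$ independently of $n$.

## 3. Cutting off and closing a gap

**Lemma 2 (cut-off).** *Let $h\ge0$, let $f$ be a profile, and let $\omega:\mathbb R\to\mathbb R$ be Lipschitz with $\omega'$ compactly supported. Then $f\cos^2\omega$ is a profile, and*

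$$
\begin{aligned}
E(f\cos^2\omega)\le E(f)&-\frac12\int f^2\sin^2\omega\,dx+\int|f|\,\omega'^2\,dx\\
&+\frac1{2\pi}\iint|f(x)f(y)|\,\frac{(\omega(x)-\omega(y))^2}{(x-y)^2}\,dx\,dy.
\end{aligned} \tag{3}
$$

*Proof.* The right side is finite, because the double integral is at most

$$
\|f\|_2^2\ \sup_x\int\frac{(\omega(x)-\omega(y))^2}{(x-y)^2}\,dy. \tag{4}
$$

Put $\chi=\cos^2\omega$. We estimate the three parts of the energy separately.

*Anisotropy.* We have $(\chi f)^2\le f^2-f^2\sin^2\omega$ and $(h-k)\chi f\le(h-k)f$.

*Exchange.* Let $u=k-\chi f=(1-\chi)k+\chi\cos\theta$. The identities $1-k\cos\theta\mp f=(1\mp k)(1\pm\cos\theta)$ show that $1-k\cos\theta\ge|f|$. Hence

$$
\begin{aligned}
1-u^2&=\chi^2\sin^2\theta+2\chi(1-\chi)(1-k\cos\theta)+(1-\chi)^2(1-k^2)\\
&\ge\chi^2\sin^2\theta+2\chi(1-\chi)|f| .
\end{aligned}
$$

Also $|u'|\le|\theta'|\,\chi\sin\theta+2|\omega'|\,|f|\sqrt{\chi(1-\chi)}$. The Cauchy–Schwarz inequality in $\mathbb R^2$ now gives

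$$
u'^2\le\big(\theta'^2+2|f|\omega'^2\big)(1-u^2).
$$

Thus $\big((\arccos\lambda u)'\big)^2\le\theta'^2+2|f|\omega'^2$ for $0<\lambda<1$. Letting $\lambda\uparrow1$, we find that the angle $\tilde\theta=\arccos u$ of $\chi f$ lies in $H^1_{\rm loc}$ and satisfies

$$
\tfrac12\int\tilde\theta'^2\le\tfrac12\int\theta'^2+\int|f|\omega'^2 .
$$

*Nonlocal term.* The unit vector $e=(\cos^2\omega,\ \sqrt2\cos\omega\sin\omega,\ \sin^2\omega)$ has first component $\chi$ and satisfies $e(x)\cdot e(y)=\cos^2(\omega(x)-\omega(y))$. Therefore

$$
\begin{aligned}
\big(\chi(x)f(x)-\chi(y)f(y)\big)^2&\le|f(x)e(x)-f(y)e(y)|^2\\
&=(f(x)-f(y))^2+2f(x)f(y)\sin^2(\omega(x)-\omega(y)).
\end{aligned}
$$

Integrating and adding the three estimates gives (3). ∎

From now on let $c=2^{-13}B^{-2}N^{-3}$.

**Lemma 3 (closing a gap).** *Let $f\in L^1(\mathbb R)$ be a marked profile with $N\ge3$ and $E(f)\le B$. Let $4L$ be the largest distance between consecutive marks, and suppose that $L\ge1$. Then there is a marked profile $\tilde f$ of smaller width such that*

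$$
E(\tilde f)\le E(f)+\frac{5\,(2\pi+\|f\|_1)^2}{L^3}-\frac{c-\|f^+\|_1\|f^-\|_1}{\pi L^2}. \tag{5}
$$

*Proof.* Translate so that $-2L$ and $2L$ are consecutive marks.

*Step 1: flatten.* Let

$$
\eta(x)=\min\{1,(2-|x|/L)^+\},\qquad \omega=\tfrac\pi2\eta^2,\qquad g=f\cos^2\omega .
$$

Then $g=0$ on $[-L,L]$ and $g=f$ outside $(-2L,2L)$. We have $\sin\omega\ge\eta^2$. Since $\eta$ is $1/L$-Lipschitz, we also have

$$
\omega'^2\le\frac{\pi^2\eta^2}{L^2},\qquad \frac{(\omega(x)-\omega(y))^2}{(x-y)^2}\le\frac{\pi^2\big(\eta(x)^2+\eta(y)^2\big)}{2L^2}.
$$

Put $A=\pi(2\pi+\|f\|_1)/(2L^2)$. By Lemma 2 and the inequality $At-\frac12t^2\le\frac12A^2$,

$$
E(g)-E(f)\le\int_{-2L}^{2L}\Big(A\,\eta^2|f|-\tfrac12(\eta^2f)^2\Big)dx\le2LA^2\le\frac{5\,(2\pi+\|f\|_1)^2}{L^3}. \tag{6}
$$

*Step 2: shorten.* Write $g=g_1+g_2$, where the profiles $g_1$ and $g_2$ are supported in $(-\infty,-L]$ and $[L,\infty)$ respectively. Set

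$$
\tilde f=g_1+g_2(\cdot+L),
$$

and move the positive marks to the left by $L$. This gives a marked profile of smaller width. Applying (1) to $g$ and to $\tilde f$, we obtain

$$
E(g)-E(\tilde f)=\frac1\pi\iint g_1(x)g_2(y)K(y-x)\,dx\,dy,\qquad K(t)=\frac1{(t-L)^2}-\frac1{t^2}. \tag{7}
$$

Only values $t\ge2L$ occur, and for these $2Lt^{-3}\le K(t)\le L^{-2}$. So the negative part of the integrand has integral of absolute value at most

$$
L^{-2}\big(\|g_1^+\|_1\|g_2^-\|_1+\|g_1^-\|_1\|g_2^+\|_1\big)\le L^{-2}\|f^+\|_1\|f^-\|_1 .
$$

For the positive part we use only the two outermost walls. Let $s=1/(8B)$. Since $f(a_1)=f(a_N)=k+1\ge1$ and $\|f'\|_2^2\le2B$, we have

$$
g_1=f\ge\tfrac12\ \text{ on }[a_1-s,a_1],\qquad g_2=f\ge\tfrac12\ \text{ on }[a_N,a_N+s].
$$

On the product of these intervals, $y-x\le4(N-1)L+2s\le4NL$. So the positive part has integral at least

$$
\frac{s^2}4\cdot\frac{2L}{(4NL)^3}=\frac c{L^2}.
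$$

Combining these two bounds with (6) and (7) proves (5). ∎

## 4. Proof of (a)

**Corollary 4.** *Suppose there is $M<\infty$ such that, for all $n\ge\pi N$,*

$$
\|f_n\|_1\le M\qquad\text{and}\qquad\|f_n^+\|_1\|f_n^-\|_1\le c/2. \tag{8}
$$

*Then $\mathcal E_h(\ell-\alpha/\pi)$ is attained.*

*Proof.* Let $L_0=10\pi(2\pi+M)^2/c>1$. If two consecutive marks of $f_n$ were more than $4L_0$ apart, Lemma 3 would give a marked profile of smaller width and strictly smaller energy. This contradicts the minimality of $f_n$. Hence every $f_n$ has width at most $n_0=4NL_0$.

Given any marked profile $f$, choose $n\ge n_0$ larger than its width. Then $E(f)\ge E(f_n)\ge E(f_{n_0})$. So $f_{n_0}$ minimises $E$ among all marked profiles. ∎

Now let $h>1$, so that $\alpha=0$. Then $f_n^-=0$ and $(h-1)\|f_n\|_1\le E(f_n)\le B$. Thus (8) holds, and $\mathcal E_h(\ell)$ is attained for every $\ell\ge1$. Negative degrees follow by changing the sign of $m_2$, and the constant map $(1,0)$ is a minimiser in degree $0$. This proves (a). ∎

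## 5. Proof of (b)

For $h\le1$ the energy does not control the $L^1$ norm. We obtain (8) from minimality, by a second application of Lemma 2.

**Lemma 5.** *If $g=f_n^+$ or $g=f_n^-$, then $\|g\|_1\le52N^2\|g\|_\infty^{1/3}$.*

*Proof.* Assume $g\not\equiv0$. Let $\rho(x)$ be the distance from $x$ to the set of marks of $f_n$. For $R>0$ define

$$
w=\min\{1,R/\rho\},\qquad\zeta=w\rho=\min\{\rho,R\},\qquad S=\int|g|\,w^2\,dx .
$$

The number $S$ is finite because $g$ is bounded and $w\in L^2$. We have $|\zeta'|\le w$ almost everywhere, and

$$
|\zeta(x)-\zeta(y)|\le w(x)w(y)\,|\rho(x)-\rho(y)|\le w(x)w(y)\,|x-y|. \tag{9}
$$

The first inequality is trivial if $\rho(x)$ and $\rho(y)$ lie on the same side of $R$. If $\rho(x)\le R<\rho(y)$, it reads $R-\rho(x)\le R-\rho(x)R/\rho(y)$, which is true.

Let $t>0$ and $\chi=\cos^2(t\zeta)$. Since $\chi=1$ at the marks, $\chi g+(f_n-g)$ is a marked profile with the same marks as $f_n$. So its energy is at least $E(f_n)$. The functions $g$ and $f_n-g$ have opposite signs, so replacing $g$ by $\chi g$ does not increase their interaction term in (1). It follows that

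$$
E(\chi g)\ge E(g).
$$

Now apply Lemma 2 to $g$ with $\omega=t\zeta$, and use (9):

$$
\frac12\int g^2\sin^2(t\zeta)\,dx\le t^2\Big(S+\frac{S^2}{2\pi}\Big).
$$

Dividing by $t^2$ and letting $t\to0$ gives

$$
\|\zeta g\|_2^2\le2S+S^2/\pi\le(1+S)^2 .
$$

For $r>0$, the set $\{\rho<r\}$ has measure at most $2Nr$, and $\int_{\{\rho\ge r\}}\rho^{-2}\,dx\le2N/r$. Since $w^2\le w=\zeta/\rho$, the Cauchy–Schwarz inequality yields

$$
S\le2Nr\|g\|_\infty+\int_{\{\rho\ge r\}}\frac{\zeta|g|}{\rho}\,dx\le2Nr\|g\|_\infty+\Big(\frac{2N}r\Big)^{1/2}(1+S).
$$

Put $\delta=(\|g\|_\infty/16)^{1/3}\le\frac12$ and choose $r=2N/\delta^2$. Then $S\le64N^2\delta+\delta+S/2$, so

$$
S\le130N^2\delta\le52N^2\|g\|_\infty^{1/3}.
$$

Finally let $R\to\infty$ and use monotone convergence. ∎

Let $0<h\le1$. Then $B=7\pi\ell$, so $c$ depends only on $\ell$. Since $h-1\le f_n\le2$, Lemma 5 gives

$$
\|f_n^+\|_1\le66N^2,\qquad\|f_n^-\|_1\le52N^2(1-h)^{1/3}.
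$$

Choose $H_\ell\in(0,1)$ such that $66\cdot52\,N^4(1-H_\ell)^{1/3}\le c/2$. For $h\in[H_\ell,1]$, condition (8) holds with $M=118N^2$. Corollary 4 now proves (b). ∎

## 6. Proof of (c)

This is the argument of [3], with Lemma 2 supplying the cut-off. Let $0\le h<1$. For $\beta\in\{0,\pi\}$, let $I_\beta$ be the infimum of $E$ over profiles whose angle takes the value $\beta$.

A map of degree $\alpha/\pi$ passes through $(1,0)$, and a map of degree $1-\alpha/\pi$ passes through $(-1,0)$. When $h=0$ we may first have to replace $m$ by $-m$, which changes neither energy nor degree. A map of degree $1$ passes through both points. Together with (2) for $N=1$ and $N=2$, this shows that

$$
\mathcal E_h(\alpha/\pi)=I_0,\qquad\mathcal E_h(1-\alpha/\pi)=I_\pi,
$$

and that $\mathcal E_h(1)$ is the infimum of $E$ over profiles whose angle takes both values $0$ and $\pi$.

Let $f$ be such a profile. Then $f^-$ and $f^+$ are nonzero, and their angles take the values $0$ and $\pi$ respectively. By (1),

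$$
E(f)>E(f^-)+E(f^+)\ge I_0+I_\pi. \tag{10}
$$

For the opposite bound, apply Lemma 2 to any profile with $\omega(x)=\frac\pi2\min\{1,(|x|/R-1)^+\}$. The result has compact support and is unchanged on $[-R,R]$. The two error terms in (3) are $O(1/R)$, by $|f|\le2$ and (4). Hence $I_0$ and $I_\pi$ can be approached by compactly supported profiles.

Take one such profile for each infimum, translate them apart, and add them. The angle of the sum takes both values, and the interaction term in (1) tends to $0$ as the separation grows. Thus $\mathcal E_h(1)\le I_0+I_\pi$. By (10), equality holds and the infimum is not attained. ∎
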